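\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large On the Tur\'an problem for generalized cycles\\ of length at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_{2t}^{(r)}$ be the $r$-graph obtained from a cycle of length $2t$ by enlarging every second vertex to a set of size $r-1$. The case $t=2$ belongs to a 1977 problem of Erd\H{o}s on generalized $4$-cycles. For longer cycles, upper bounds were given by Jiang and Liu, by Ergemlidze, Jiang and Methuku, and by Brada\v{c}, Gishboliner, Janzer and Sudakov, who showed that $\ex(n,C_{2t}^{(r)})=\Theta_r(tn^{r-1})$. The leading coefficient remained open.

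In this paper, we determine $\ex(n,C_{2t}^{(r)})$ exactly for all $r\ge 3$, $t\ge 3$ and large $n$, and we find all extremal $r$-graphs. The answer is $\binom nr-\binom{n-t+1}{r}+P_{r-2}(n-t-1)$, where $P_s(m)$ is the largest number of $s$-subsets of an $m$-set no two of which share $s-1$ elements. We also find the leading coefficient for the corresponding enlargements of many other subdivided graphs.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a finite vertex set. For an $r$-graph $F$, the \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph with no copy of $F$. We study the following cycles. Let $x_1,\dots,x_t$ be distinct vertices, and let $Y_1,\dots,Y_t$ be pairwise disjoint $(r-1)$-sets avoiding them. The \emph{generalized cycle} $C_{2t}^{(r)}$ has the $2t$ edges
\[
\{x_i\}\cup Y_i,\qquad \{x_{i+1}\}\cup Y_i\qquad (1\le i\le t),
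\]
where $x_{t+1}=x_1$.

The shortest of these cycles has a long history. In 1977, Erd\H{o}s~\cite{Er} asked for the largest size $f_r(n)$ of an $n$-vertex $r$-graph without four distinct edges satisfying $A\cup B=C\cup D$ and $A\cap B=C\cap D=\emptyset$. The cycle $C_4^{(r)}$ is such a configuration, and for $r=3$ it is the only one. F\"uredi~\cite{Fu} proved that $f_r(n)<\frac72\binom n{r-1}$, and the constant was lowered by Mubayi and Verstra\"ete~\cite{MV} and by Pikhurko and Verstra\"ete~\cite{PV}. The conjecture of Erd\H{o}s and F\"uredi on $f_r(n)$ was settled this year. Huang, Ma and Yang~\cite{HMY} showed that $f_r(n)=\binom{n-1}{r-1}+\lfloor\frac{n-1}{r}\rfloor$ for $r\ge4$ and large $n$, and Zhang~\cite{Zh} showed that $f_3(n)\le\binom n2$.

Less is known for longer cycles. The $r$-sets meeting a fixed set of $t-1$ vertices contain no $C_{2t}^{(r)}$, so
\begin{equation}\label{eq:trivial}
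\ex(n,C_{2t}^{(r)})\ge \binom nr-\binom{n-t+1}r=(t-1+o(1))\binom n{r-1}.
\end{equation}
In unpublished work reported in~\cite{BGJS}, Jiang and Liu proved the upper bound $O_r(t^5n^{r-1})$. Ergemlidze, Jiang and Methuku~\cite{EJM} improved it to $O_r(t^2(\log t)n^{r-1})$.

The latter authors also raised a more general question. Given a graph $M$, let $D^{(r)}(M)$ be obtained by replacing each edge $f=xy$ by the two edges $\{x\}\cup Y_f$ and $\{y\}\cup Y_f$, where the $Y_f$ are pairwise disjoint sets of $r-1$ new vertices. Thus $C_{2t}^{(r)}=D^{(r)}(C_t)$ for $t\ge3$. Their question includes whether $\ex(n,D^{(r)}(M))=O(n^{r-1})$ for every $M$. Brada\v{c}, Gishboliner, Janzer and Sudakov answered it, and also found the order of the dependence on $t$ for cycles.

\begin{theorem}[\cite{BGJS}]\label{thm:BGJS}
Let $r\ge3$. Then $\ex(n,C_{2t}^{(r)})=\Theta_r(tn^{r-1})$ for every $t\ge2$. Moreover, for every graph $M$ there is $C_0=C_0(r,M)\ge1$ such that $\ex(n,D^{(r)}(M))\le C_0n^{r-1}$ for all $n$.
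\end{theorem}

To our knowledge, the leading coefficient of $\ex(n,C_{2t}^{(r)})$ was not known for any $r,t\ge3$. Sharp results are available for linear cycles~\cite{FJ,KMV} and for blow-ups of many trees~\cite{FJKMV}. Those hypergraphs have vertices of degree one, whereas every vertex of $C_{2t}^{(r)}$ has degree two.

In this paper, we solve the problem for all $r,t\ge3$. Let $P_s(m)$ be the largest number of $s$-subsets of an $m$-set no two of which share $s-1$ elements. Thus $P_1(m)=1$ and $P_2(m)=\lfloor m/2\rfloor$, and $P_s(m)=(1+o(1))\frac1s\binom m{s-1}$ by R\"odl's theorem~\cite{Ro}.

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $t\ge3$, and all sufficiently large $n$,
\[
\ex(n,C_{2t}^{(r)})=\binom nr-\binom{n-t+1}{r}+P_{r-2}(n-t-1).
\]
The extremal $r$-graphs are exactly those consisting of all $r$-sets that meet a set $Z$ of $t-1$ vertices, together with $P_{r-2}(n-t-1)$ edges disjoint from $Z$ that contain a common pair and no two of which share $r-1$ vertices.
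\end{theorem}

For triple systems, therefore, just one edge can be added to the construction in~\eqref{eq:trivial}. Our method also gives the sharp constant in the second part of Theorem~\ref{thm:BGJS} for many graphs. Here $R(k,k)$ is the usual Ramsey number.

\begin{theorem}\label{thm:general}
Let $r\ge3$, and let $M$ be a graph on $k$ vertices in which every component contains a cycle. If $M$ is bipartite or $r\ge R(k,k)$, then
\[
\ex(n,D^{(r)}(M))=(k-1+o(1))\binom n{r-1}.
\]
\end{theorem}

The conclusion fails when $r=3$ and $M$ is a suitable large clique (Proposition~\ref{prop:clique}).

\section{Preliminaries}

We fix $r\ge3$, identify a hypergraph with its edge set, and write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. Let $H$ be an $r$-graph on a set $V$ of $n$ vertices. For $T\subseteq V$, let $d_H(T)$ be the number of edges containing $T$. For an $(r-1)$-set $S$, put $N_H(S)=\{x:S+x\in H\}$ and call $d_H(S)=|N_H(S)|$ the \emph{codegree} of $S$. A pair lies in at most $n^{r-3}$ sets of size $r-1$. Hence
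\begin{equation}\label{eq:pairdeg}
d_H(xv)\le\Delta n^{r-3}\quad\text{for all $x\ne v$, if every codegree of $H$ is at most $\Delta$.}
\end{equation}

A \emph{diamond} is a pair of edges $S+x$, $S+y$ sharing $r-1$ vertices, and $x,y$ are its \emph{tips}. The diamonds with given tips are recorded by
\[
L(xy)=\{S: S+x\in H\text{ and }S+y\in H\}.
\]

Fix a graph $M$ with $k$ vertices and at least one edge, and an integer $q\ge\chi(M)$. Let $h$ be the number of vertices of $D^{(r)}(M)$. A pair $xy$ is \emph{poor} if some set of at most $h$ vertices meets every member of $L(xy)$, and \emph{rich} otherwise. A vertex set is \emph{poor} if all its pairs are poor. These words always refer to $H$, even when we work in a subgraph of $H$.

\begin{lemma}\label{lem:greedy}
Let $\phi:V(M)\to V$ be injective. Suppose that sets $Y_f\in L(\phi(f))$ are given for some edges $f$ of $M$, and that they are disjoint from each other and from $\phi(V(M))$. If $\phi(f)$ is rich for every other edge $f$, then $H$ contains $D^{(r)}(M)$.
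\end{lemma}
\begin{proof}
Choose the remaining sets $Y_f$ one at a time. At each step at most $h$ vertices have been used, so some member of $L(\phi(f))$ avoids them.
\end{proof}

The next statement is a standard form of the graph removal lemma.

\begin{lemma}\label{lem:removal}
For every $\sigma>0$ there is $c>0$ such that the following holds for large $n$. If an $n$-vertex graph $\Gamma$ cannot be made $K_q$-free by deleting fewer than $\sigma n^2$ edges, then there are at least $cn^k$ embeddings of $M$ into $\Gamma$.
\end{lemma}

Indeed, the removal lemma (see~\cite{CF}) gives $\Omega(n^q)$ copies of $K_q$ in $\Gamma$. The supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES}, applied to the $q$-graph of these cliques, gives $\Omega(n^{qk})$ complete $q$-partite subgraphs with parts of size $k$. Each contains $M$, and each copy of $M$ lies in $O(n^{qk-k})$ of them.

\begin{lemma}\label{lem:intersecting}
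Let $m$ be large, and let $\mathcal F$ be an $r$-graph on $m$ vertices in which any two edges share at least $2$ and at most $r-2$ vertices. Then $|\mathcal F|\le P_{r-2}(m-2)$, and equality implies that all edges contain a common pair.
\end{lemma}
\begin{proof}
If all edges contain a common pair, the bound follows by deleting this pair. This covers $r=3$, where $|\mathcal F|\le1$.

Suppose that $r\ge4$ and there is no common pair. Fix $e_1\in\mathcal F$, and for each pair $p\subset e_1$ choose $e_p\in\mathcal F$ not containing $p$. Every edge contains some pair $p\subset e_1$, and then it also contains a vertex of $e_p\setminus p$. Thus every edge contains one of at most $r^3$ triples. As all codegrees are at most $1$, we get $|\mathcal F|\le r^3m^{r-4}$.

On the other hand, two $(r-2)$-subsets of $\mathbb Z_{m-2}$ with the same sum cannot share exactly $r-3$ elements, as observed by Graham and Sloane~\cite{GS}. Hence $P_{r-2}(m-2)\ge\binom{m-2}{r-2}/(m-2)>r^3m^{r-4}$.
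\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}

\subsection{Lower bound}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:main}]
Suppose that one of the $r$-graphs described in the theorem contains $C_{2t}^{(r)}$. Every vertex of the cycle has degree two, so at most $2(t-1)$ of its edges meet $Z$. Hence two of its edges avoid $Z$, and these share at least $2$ and at most $r-2$ vertices. This is impossible, since two edges of $C_{2t}^{(r)}$ share $0$, $1$ or $r-1$ vertices.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:general}]
Every component of $M$ has a spanning connected subgraph with exactly one cycle. Orient this cycle cyclically and the other edges of the subgraph towards it. This assigns to the vertices $x$ of $M$ distinct edges $f_x\ni x$. The $k$ edges $Y_{f_x}+x$ of $D^{(r)}(M)$ are pairwise disjoint. So the $r$-sets meeting a fixed $(k-1)$-set contain no $D^{(r)}(M)$.
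\end{proof}

\subsection{Upper bound}

Our first step resembles the weighting argument that Wang and Zeng~\cite{WZ}, following Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS}, use for the Brown--Erd\H{o}s--S\'os problem. There the edges are grouped into clusters, and each cluster gives a fractional weight to the pairs spanned by its diamonds. Too many diamonds on one pair would form a forbidden configuration, so the weight of a pair is bounded. This bound is then compared with the sizes of the clusters.

Here a cluster consists of edges through one $(r-1)$-set, and the weight is bounded on the poor pairs. Our normalization, which uses a subset of largest codegree in each edge, comes from the weighted dependent random choice of~\cite{BGJS}, and Lemma~\ref{lem:load} is essentially an estimate from that paper. Counting pairs as in~\cite{BGJS} loses a constant factor. We instead apply the removal lemma to the graph of pairs that carry substantial weight. This shows that almost all edges either contain one of boundedly many vertices or have only bounded codegrees. An edge of the second kind can be shared among its $r$ subsets of size $r-1$, which leaves enough room to obtain the sharp constant. We then pass through stability to the exact result, as is done for other cycles in~\cite{KMV,HMY}.

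Throughout this subsection, $H$ is a $D^{(r)}(M)$-free $r$-graph on a set $V$ of $n$ vertices, and $C_0$ is the constant of Theorem~\ref{thm:BGJS}.

\subsubsection{Assigning weights}

A \emph{$\delta$-system} in $H$ consists of sets $A_S\subseteq N_H(S)$ and positive reals $\lambda_S\ge|A_S|$, indexed by some family of $(r-1)$-sets $S$, with the following two properties.
\begin{itemize}
\item[(a)] For every vertex $x$ and every $(r-2)$-set $T$, we have $\sum_{S\supset T,\ x\in A_S}1/\lambda_S\le1$.
\item[(b)] For all vertices $x,v$, at most $\delta n^{r-2}$ sets $S$ satisfy $v\in S$ and $x\in A_S$.
\end{itemize}
The edges $S+x$ with $x\in A_S$ form a \emph{cluster}. It gives weight $1/\lambda_S$ to the pair of tips of each of its diamonds, so the total weight of a pair is
\[
w(xy)=\sum_{S:\ x,y\in A_S}\frac1{\lambda_S}.
\]

\begin{lemma}\label{lem:load}
Every poor pair $xy$ satisfies $w(xy)\le hn^{r-3}$.
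\end{lemma}
\begin{proof}
Let $W$ be a set of at most $h$ vertices meeting every member of $L(xy)$. Each $S$ with $x,y\in A_S$ belongs to $L(xy)$, so it contains an $(r-2)$-set $T$ that meets $W$. There are at most $hn^{r-3}$ such sets $T$. By (a), each accounts for weight at most $1$.
\end{proof}

Let $p_S$ be the proportion of the $q$-subsets of $A_S$ that are poor, with $p_S=0$ if $|A_S|<q$.

\begin{lemma}\label{lem:weight}
For every $\gamma>0$ there is $\delta=\delta(r,M,q,\gamma)>0$ such that, for large $n$, every $\delta$-system in $H$ satisfies
\[
\sum_S\frac{p_S}{\lambda_S}\binom{|A_S|}2\le\gamma n^{r-1}.
\]
\end{lemma}
\begin{proof}
Put $\theta=\gamma/q^2$, let $c$ be given by Lemma~\ref{lem:removal} for $\sigma=\theta/h$, and put $\delta=c\theta/(rk^4)$. Suppose that the inequality fails. Let $\Gamma$ be the graph of poor pairs with $w(xy)\ge\theta n^{r-3}$.

Let $E'\subseteq\Gamma$ be such that $\Gamma\setminus E'$ is $K_q$-free, and let $E$ consist of $E'$ and all poor pairs outside $\Gamma$. Every poor $q$-set contains a pair of $E$. When $|A_S|\ge q$, a pair in $A_S$ lies in a proportion $\binom q2/\binom{|A_S|}2$ of the $q$-subsets of $A_S$. So $A_S$ contains at least $p_S\binom{|A_S|}2/\binom q2$ pairs of $E$, and
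\[
\sum_{xy\in E}w(xy)\ge\binom q2^{-1}\sum_S\frac{p_S}{\lambda_S}\binom{|A_S|}2>2\theta n^{r-1}.
\]
The pairs of $E\setminus E'$ contribute at most $\theta n^{r-1}$. Hence $|E'|\ge\theta n^2/h$ by Lemma~\ref{lem:load}. By Lemma~\ref{lem:removal}, there are at least $cn^k$ embeddings $\phi$ of $M$ into $\Gamma$.

Independently for each $xy\in\Gamma$, choose a random set $Y_{xy}$ among the sets $S$ with $x,y\in A_S$, taking $S$ with probability $1/(\lambda_Sw(xy))$. For all vertices $x,v$, property (b) gives
\begin{equation}\label{eq:spread}
\sum_{y:\ xy\in\Gamma}\mathbb P(v\in Y_{xy})\le\frac1{\theta n^{r-3}}\sum_{S\ni v,\ x\in A_S}\frac{|A_S|}{\lambda_S}\le\frac{\delta n}{\theta}.
\end{equation}

Consider distinct edges $f$ and $f'=uu'$ of $M$, where $u'\notin f$. Fix the images of all vertices other than $u'$, and condition on $Y_{\phi(f)}$. For every choice of $\phi(u')$, the pair $\phi(f')$ differs from $\phi(f)$, so $Y_{\phi(f')}$ is independent of $Y_{\phi(f)}$. By~\eqref{eq:spread}, the expected number of choices of $\phi(u')$ for which these two sets meet is at most $(r-1)\delta n/\theta$. There are at most $k^4/8$ pairs of edges in $M$. Thus the expected number of embeddings in which two of the sets $Y_{\phi(f)}$ meet is at most $cn^k/8$.

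Also, at most $rk^3n^{k-1}$ embeddings have $\phi(u)\in Y_{\phi(f)}$ for some vertex $u$ and edge $f$, since necessarily $u\notin f$. For large $n$, some outcome therefore has an embedding with neither defect. This gives a copy of $D^{(r)}(M)$, a contradiction.
\end{proof}

\subsubsection{Structural results}

\begin{theorem}\label{thm:structure}
For every $\eps>0$ there is $B=B(r,M,q,\eps)$ such that the following holds for large $n$. There are a set $Z\subseteq V$ with $|Z|\le B$ and a subgraph $G\subseteq H$ with $|H\setminus G|\le\eps n^{r-1}$ such that
\begin{itemize}
\item[(i)] every edge of $G$ has at most one vertex in $Z$;
\item[(ii)] for every $(r-1)$-set $S\subseteq V\setminus Z$, all pairs in $N_G(S)$ that meet $Z$ are rich;
\item[(iii)] for every such $S$, the set $N_G(S)\setminus Z$ contains no poor $q$-set.
\end{itemize}
\end{theorem}
\begin{proof}
It suffices to delete at most $5\eps n^{r-1}$ edges. Let $R=R(k,q)\ge q$ be the Ramsey number. By Lemma~\ref{lem:greedy}, no $k$ vertices are pairwise rich, so every $R$-set contains a poor $q$-set. Put
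\[
\alpha=\frac{\eps}{rC_0},\qquad \Delta=\left\lceil\frac R\alpha\right\rceil,\qquad
\gamma=\min\left\{\frac{\alpha\eps}{4\binom Rq},\frac{\eps}{\Delta^{q+2}}\right\}.
\]
Take $\delta$ from Lemma~\ref{lem:weight}, and put $\eta=(\eps\delta/(2r^3C_0))^2$. Let $Z$ be the set of vertices of degree at least $\eta n^{r-1}$ in $H$. Then $|Z|\le B:=rC_0/\eta$. Let $H'$ consist of the edges avoiding $Z$, and write $d=d_{H'}$.

For each $e\in H'$, fix an $(r-1)$-subset $S(e)$ of largest codegree in $H'$, and let $x(e)$ be the remaining vertex of $e$. Call a pair $xv$ \emph{heavy} if $d(xv)>\delta n^{r-2}$. Call $e$ \emph{exceptional} if $x(e)v$ is heavy for some $v\in S(e)$.

\begin{claim}\label{cl:exceptional}
At most $\eps n^{r-1}$ edges are exceptional.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:exceptional}]
There are at most $r^2C_0n/\delta$ heavy pairs, and each vertex lies in at most $r\eta n/\delta$ of them.

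The edges with $d(S(e))\le\sqrt\eta\,n$ form an $r$-graph with all codegrees at most $\sqrt\eta\,n$. By~\eqref{eq:pairdeg}, at most $r^2C_0\sqrt\eta\,n^{r-1}/\delta$ of them contain a heavy pair.

For an exceptional edge with $d(S(e))>\sqrt\eta\,n$, there are at most $rC_0n^{r-2}/\sqrt\eta$ choices of $S(e)$, and then at most $r^2\eta n/\delta$ choices of $x(e)$. The total is at most $2r^3C_0\sqrt\eta\,n^{r-1}/\delta=\eps n^{r-1}$.
\end{proof}

Let $H''$ consist of the edges $e\in H'$ with $d(S(e))\le\Delta$. All codegrees of $H''$ are at most $\Delta$.

\begin{claim}\label{cl:bounded}
We have $|H'\setminus H''|\le3\eps n^{r-1}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:bounded}]
For each $S$ with $d(S)>\Delta$, put $\lambda_S=d(S)$ and
\[
A_S=\{x(e): S(e)=S\text{ and $e$ is not exceptional}\}.
\]
We check that this is a $\delta$-system. Given $x$ and $T$, at most $d(T+x)$ sets $S\supset T$ have $x\in A_S$. Each of them satisfies $\lambda_S\ge d(T+x)$ by the choice of $S(e)$, which gives (a). If $v\in S$ and $x\in A_S$ for some $S$, then $xv$ is not heavy, which gives (b).

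The sets with $|A_S|<\alpha d(S)$ satisfy $\sum|A_S|\le\alpha r|H'|\le\eps n^{r-1}$. For each of the other sets we have $|A_S|\ge R$, so averaging over $R$-subsets gives $p_S\ge\binom Rq^{-1}$. For these sets,
\[
\frac{p_S}{\lambda_S}\binom{|A_S|}2\ge\frac{\alpha|A_S|}{4\binom Rq}.
\]
By Lemma~\ref{lem:weight} and the choice of $\gamma$, they also satisfy $\sum|A_S|\le\eps n^{r-1}$. Adding the exceptional edges proves the claim.
\end{proof}

We apply Lemma~\ref{lem:weight} a second time, now with $A_S=N_{H''}(S)$ and $\lambda_S=\Delta$. Property (a) holds because the codegrees of $H''$ are at most $\Delta$, and (b) holds for large $n$ by~\eqref{eq:pairdeg}. A set $S$ for which $A_S$ contains a poor $q$-set contributes at least $\Delta^{-q-1}$ to the sum in the lemma. So at most $\gamma\Delta^{q+2}n^{r-1}\le\eps n^{r-1}$ edges of $H''$ contain such a set $S$. Delete these edges, and add back all edges of $H$ with exactly one vertex in $Z$. The resulting $r$-graph $G_0$ satisfies (i) and (iii), and
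\[
|H\setminus G_0|\le4\eps n^{r-1}+B^2n^{r-2}.
\]

It remains to arrange (ii). Suppose that $S\subseteq V\setminus Z$ and that $N_{G_0}(S)$ contains a poor pair $zy$ with $z\in Z$. Then $S$ contains one of at most $h$ vertices determined by $zy$. The pairs with $y\in Z$ account for at most $B^2hn^{r-2}$ sets $S$. If $y\notin Z$, then $S+y\in H''$, so by~\eqref{eq:pairdeg} these pairs account for at most $Bn\cdot h\Delta n^{r-3}$ sets $S$. Each such $S$ lies in at most $B+\Delta$ edges of $G_0$. Deleting these $O(n^{r-2})$ edges gives $G$.
\end{proof}

Given $Z$ and $G$ as in Theorem~\ref{thm:structure} and an $(r-1)$-set $S\subseteq V\setminus Z$, put
\[
j_S=|N_G(S)\cap Z|,\qquad i_S=|N_G(S)\setminus Z|.
\]
An edge of $G$ that meets $Z$ contains exactly one such set $S$, and every other edge contains $r$ of them. Therefore
\begin{equation}\label{eq:count}
|G|=\sum_{S\subseteq V\setminus Z}\left(j_S+\frac{i_S}r\right).
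\end{equation}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:general}]
Recall that no $k$ vertices are pairwise rich. If $M$ is bipartite, take $q=2$. Then all pairs in $N_G(S)$ are rich, so $j_S+i_S\le k-1$.

If $r\ge R(k,k)$, take $q=k$. By (ii), we have $j_S\le k-1$, and $j_S=k-1$ forces $i_S=0$. By (iii), we have $i_S<R(k,k)\le r$.

In both cases every term in~\eqref{eq:count} is at most $k-1$. Thus $|H|\le(k-1)\binom n{r-1}+\eps n^{r-1}$ for every $\eps>0$ and large $n$.
\end{proof}

\subsubsection{Stability for cycles}

From now on $M=C_t$ with $t\ge3$, and $q=3$. Thus $H$ is $C_{2t}^{(r)}$-free.

\begin{lemma}\label{lem:local}
For every $(r-1)$-set $S\subseteq V\setminus Z$, either $(j_S,i_S)=(t-1,0)$ or $j_S+i_S/r\le t-1-\frac23$.
\end{lemma}
\begin{proof}
Consider the graph of rich pairs on $N_G(S)$. It has no path on $t$ vertices. Otherwise we could join the ends of the path using the set $S$ and apply Lemma~\ref{lem:greedy}.

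Partition $N_G(S)\setminus Z$ into as few paths of this graph as possible, allowing single vertices. There are at most two paths. Indeed, if we pick one end from each of three paths, then two of these ends form a rich pair by (iii), and their paths can be merged.

If $j_S=0$, it follows that $i_S\le2(t-1)$, so $i_S/r\le\frac23(t-1)\le t-1-\frac23$. If $j_S\ge1$, then by (ii) the paths and the vertices of $N_G(S)\cap Z$ can be joined into one path. Hence $j_S+i_S\le t-1$, and the assertion follows from $1-1/r\ge\frac23$.
\end{proof}

Lemma~\ref{lem:local} and~\eqref{eq:count} already show that~\eqref{eq:trivial} is asymptotically sharp. We next describe the nearly extremal $r$-graphs.

\begin{theorem}\label{thm:stability}
Let $\eps>0$ be small and $n$ be large. If $|H|\ge(t-1)\binom n{r-1}-\eps n^{r-1}$, then some set of $t-1$ vertices is contained in $N_H(S)$ for all but at most $6r\eps n^{r-1}$ sets $S$ of size $r-1$.
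\end{theorem}
\begin{proof}
Take $B$, $Z$ and $G$ from Theorem~\ref{thm:structure}. If $S\subseteq V\setminus Z$ and $(j_S,i_S)=(t-1,0)$, give $S$ the \emph{colour} $N_G(S)$. Thus a colour is a $(t-1)$-subset of $Z$. By~\eqref{eq:count} and Lemma~\ref{lem:local}, at most $3\eps n^{r-1}$ of the $(r-1)$-subsets of $V$ are uncoloured.

Put $\xi=\eps/B^{t-1}$. For a colour $a$ and a vertex $x$, let $\mathcal T_a(x)$ be the family of $(r-2)$-sets $T$ such that $T+x$ has colour $a$. Say that $a$ is \emph{present} at $x$ if $|\mathcal T_a(x)|\ge\xi n^{r-2}$.

\begin{claim}\label{cl:colours}
The number of vertices at which two colours are present is bounded independently of $n$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:colours}]
Put $\ell=\lceil2/\xi\rceil$. Among any $\ell$ vertices at which a colour $a$ is present, some two vertices $x,y$ satisfy
\begin{equation}\label{eq:common}
|\mathcal T_a(x)\cap\mathcal T_a(y)|\ge n^{r-2}/\ell^2.
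\end{equation}
Otherwise the union of the $\ell$ families would have at least $(\ell\xi-\frac12)n^{r-2}>n^{r-2}$ members.

Suppose that distinct colours $a,a'$ are both present at $R(\ell,\ell,t)$ vertices, where this is the three-colour Ramsey number. Then there are $x_1,\dots,x_t\notin Z$ such that~\eqref{eq:common} holds for every two of them and for both colours. Since $|a\cup a'|\ge t$, we can pick distinct $z_1,\dots,z_t\in a\cup a'$. For $i=1,\dots,t$, take a colour $b\in\{a,a'\}$ containing $z_i$, and choose $T_i\in\mathcal T_b(x_i)\cap\mathcal T_b(x_{i+1})$ avoiding $x_1,\dots,x_t$ and the earlier sets. This is possible because a vertex lies in at most $n^{r-3}$ sets of size $r-2$. The sets $Y_i=T_i+z_i$ give a copy of $C_{2t}^{(r)}$, a contradiction. As the number of colours is bounded, the claim follows.
\end{proof}

Let $V_a$ be the set of vertices at which $a$ is the only colour present. Call a set of colour $a$ \emph{regular} if it lies in $V_a$. At most $nB^{t-1}\xi n^{r-2}=\eps n^{r-1}$ coloured sets contain a vertex at which their colour is not present. By Claim~\ref{cl:colours}, it follows that all but $5\eps n^{r-1}$ of the $(r-1)$-sets are regular.

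Choose $a$ with $|V_a|=\mu n$ largest. The sets $V_b$ are pairwise disjoint, so
\[
\binom n{r-1}-5\eps n^{r-1}\le\sum_b\frac{|V_b|^{r-1}}{(r-1)!}\le\frac{\mu n^{r-1}}{(r-1)!}.
\]
Hence $1-\mu\le6(r-1)!\,\eps$, and at most $6(r-1)\eps n^{r-1}$ of the $(r-1)$-sets are not contained in $V_a$. Every regular set inside $V_a$ has colour $a$. So $a$ is the required set.
\end{proof}

\subsubsection{The exact bound}

Fix $\eps>0$ small in terms of $r$ and $t$, and let $n$ be large. Put $P=P_{r-2}(n-t-1)$, and suppose that
\[
|H|\ge\binom nr-\binom{n-t+1}r+P.
\]
We now write $Z$ for the $(t-1)$-set given by Theorem~\ref{thm:stability}. Put $V'=V\setminus Z$, let $H_0$ consist of the edges of $H$ inside $V'$, and let
\[
\mathcal B=\{S+z\notin H: z\in Z,\ S\subseteq V',\ |S|=r-1\}.
\]
Then $|\mathcal B|\le6rt\eps n^{r-1}$, and in particular all pairs inside $Z$ are rich. Our assumption on $|H|$ gives
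\begin{equation}\label{eq:surplus}
|H_0|-|\mathcal B|\ge P.
\end{equation}
Equality can hold here only if $H$ contains every $r$-set with at least two vertices in $Z$.

Put $N_0=\binom{|V'|-1}{r-2}$. A vertex $x\in V'$ is \emph{good} if $d_{\mathcal B}(x)\le\frac23N_0$, and \emph{excellent} if $d_{\mathcal B}(x)\le\frac1{10}N_0$. All but $O_{r,t}(\eps n)$ vertices of $V'$ are excellent. Let $W$ be the set of good vertices, and put $U=V'\setminus W$.

Say that $x,y\in V'$ are \emph{linked via} $z\in Z$ if at least $N_0/5$ sets $T\subseteq V'$ of size $r-2$ satisfy $T+z\in L(xy)$. In this case $T$ can be chosen to avoid any $h$ given vertices. There are $N_0-O(n^{r-3})$ sets of size $r-2$ in $V'\setminus\{x,y\}$, which yields two facts.
\begin{itemize}
\item A good vertex and an excellent vertex are linked via every $z\in Z$, since $1-\frac23-\frac1{10}>\frac15$.
\item Two good vertices $x,y$ are linked via some $z\in Z$. Indeed $|Z|\ge2$, so some $z$ satisfies $d_{\mathcal B}(xz)+d_{\mathcal B}(yz)\le\frac23N_0$.
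\end{itemize}

\begin{lemma}\label{lem:nodiamond}
No diamond of $H_0$ has both tips in $W$.
\end{lemma}
\begin{proof}
Suppose that $S+x,S+y\in H_0$ with distinct $x,y\in W$. Choose $t-2\ge1$ excellent vertices $u_1,\dots,u_{t-2}$ outside $S+x+y$. Each of the $t-1$ consecutive pairs of the sequence $x,u_1,\dots,u_{t-2},y$ is linked via every vertex of $Z$. Assign a different $z\in Z$ to each pair, and greedily choose sets $T+z$ for these pairs that are disjoint from each other, from $S$ and from the sequence. Using $S$ for the pair $yx$ completes a copy of $C_{2t}^{(r)}$.
\end{proof}

For an edge $e\in H_0$ inside $W$, let $\beta(e)$ be the number of members $S+z$ of $\mathcal B$ with $S\subset e$.

\begin{lemma}\label{lem:twoedges}
If $e,e'\in H_0$ are distinct edges inside $W$ with $\beta(e)=0$ and $\beta(e')\le1$, then $2\le|e\cap e'|\le r-2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:nodiamond} excludes $|e\cap e'|=r-1$.

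Suppose that $e\cap e'=\{x\}$. As $|Z|\ge2$, we can order $Z$ as $z_1,\dots,z_{t-1}$ so that $e'-x+z_{t-1}\in H$. Consider the cyclic sequence $x,z_1,\dots,z_{t-1}$. Use $e-x$ for the pair $xz_1$ and $e'-x$ for the pair $z_{t-1}x$. The other consecutive pairs are rich, so Lemma~\ref{lem:greedy} gives a copy of $C_{2t}^{(r)}$.

Suppose that $e\cap e'=\emptyset$. Take any $x\in e$, and take $x'\in e'$ with $Z\subseteq N_H(e'-x')$, which exists since $\beta(e')\le1$. Order $Z$ so that $x,x'$ are linked via $z_1$, and consider the cyclic sequence $x,z_2,\dots,z_{t-1},x'$. Use $e-x$ for $xz_2$ and $e'-x'$ for $z_{t-1}x'$. For $x'x$, use a set $T+z_1$ with $T\subseteq V'\setminus(e\cup e')$. Again Lemma~\ref{lem:greedy} gives a copy of $C_{2t}^{(r)}$.
\end{proof}

Let $H_U$ and $\mathcal B_U$ consist of the members of $H_0$ and $\mathcal B$, respectively, that meet $U$.

\begin{lemma}\label{lem:badvertices}
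If $U\ne\emptyset$, then $|H_U|<|\mathcal B_U|$.
\end{lemma}
\begin{proof}
Put $u=|U|$, so $u=O_{r,t}(\eps n)$. By Lemma~\ref{lem:nodiamond}, each $(r-1)$-subset of $V'$ extends to an edge by at most one vertex of $W$. Consequently, at most $u\binom{|W|}{r-2}/(r-1)\le uN_0/2$ edges of $H_0$ have exactly one vertex in $U$. For the same reason, at most $u^2n^{r-3}$ edges have at least two vertices in $U$ and at least one in $W$. By Theorem~\ref{thm:BGJS}, at most $C_0u^{r-1}\le C_0u^2n^{r-3}$ edges lie inside $U$.

On the other hand, inclusion--exclusion gives $|\mathcal B_U|\ge\frac23uN_0-tu^2n^{r-3}$. Therefore
\[
|\mathcal B_U|-|H_U|\ge u\left(\frac{N_0}6-(C_0+t+1)un^{r-3}\right),
\]
which is positive because $\eps$ is small.
\end{proof}

We can now complete the proof of the main theorem.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Let $\mathcal F$ consist of the edges $e\in H_0$ inside $W$ with $\beta(e)=0$. Lemmas~\ref{lem:twoedges} and~\ref{lem:intersecting}, the latter with $m=n-t+1$, give $|\mathcal F|\le P$. By Lemma~\ref{lem:nodiamond}, each member of $\mathcal B$ is counted by $\beta(e)$ for at most one edge $e\subseteq W$, and no member of $\mathcal B_U$ is counted. Using~\eqref{eq:surplus} and Lemma~\ref{lem:badvertices}, we obtain
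\[
P\le|H_0|-|\mathcal B|\le|H_U|-|\mathcal B_U|+\sum_{e\in H_0,\ e\subseteq W}\bigl(1-\beta(e)\bigr)\le|\mathcal F|\le P.
\]
So equality holds throughout, and this proves the upper bound.

Equality also shows that $U=\emptyset$, that $|\mathcal F|=P$, that $\beta(e)\le1$ for all $e\in H_0$, and that $|\mathcal B|=\sum_e\beta(e)$. If some edge $e'$ had $\beta(e')=1$, then by Lemma~\ref{lem:twoedges} the $P+1$ edges of $\mathcal F\cup\{e'\}$ would contradict Lemma~\ref{lem:intersecting}. Hence $\mathcal B=\emptyset$ and $H_0=\mathcal F$. Since equality holds in~\eqref{eq:surplus}, $H$ contains every $r$-set meeting $Z$. Finally, the edges of $\mathcal F$ contain a common pair by Lemma~\ref{lem:intersecting}.
\end{proof}

\section{Concluding remarks}

We determined the Tur\'an number of $C_{2t}^{(r)}$ for $t\ge3$ and large $n$. Our argument uses the removal lemma, so it gives no reasonable bound on how large $n$ must be. It also needs $M$ to be a simple graph, and therefore does not cover $t=2$.

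Theorem~\ref{thm:structure} holds for every graph $M$. For dense graphs, however, the edges with bounded codegrees can outnumber those of the construction used for Theorem~\ref{thm:general}.

\begin{proposition}\label{prop:clique}
Let $c\ge9$ be an integer and $k=2c^3$. For infinitely many $n$, we have $\ex(n,D^{(3)}(K_k))\ge c\binom c3n^2>k\binom n2$.
\end{proposition}
\begin{proof}
Let $p>c$ be a prime. On the points $\{1,\dots,c\}\times\mathbb F_p$, take the $p^2$ lines $\{(i,ai+b):1\le i\le c\}$ with $a,b\in\mathbb F_p$. Two distinct points lie on one line if their first coordinates differ, and on no line otherwise. Replace each point by a class of $c^3$ vertices, so that $n=c^4p$. The edges are the triples whose vertices lie in three distinct collinear classes. There are $p^2\binom c3c^9=c\binom c3n^2$ of them.

If $x,y$ lie in different classes and $S\in L(xy)$, then the line through the two classes of $S$ passes through the classes of $x$ and $y$. Hence, in a copy of $D^{(3)}(K_k)$, the $k$ vertices of $K_k$ occupy pairwise collinear classes, and so at most $c$ classes. Let $s_1\ge s_2\ge\cdots$ be their numbers in these classes. The $s_1s_2$ disjoint pairs $Y_f$ belonging to the edges between the first two classes lie among the $c^4$ vertices of one line. Thus $s_2<c^2$ and $k<c^3+c\cdot c^2$, a contradiction.
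\end{proof}

\begin{problem}
For which graphs $M$ and uniformities $r\ge3$ is
\[
\ex(n,D^{(r)}(M))=(|V(M)|-1+o(1))\binom n{r-1}\,?
\]
\end{problem}

One can also enlarge the vertices of $C_{2t}$ alternately to sets of sizes $a$ and $b$, where $a+b=r$. Theorem~\ref{thm:main} settles the case $a=1$ for $t\ge3$. It would be interesting to know whether the leading coefficient is still $t-1$ when $a,b\ge2$.

\begin{thebibliography}{99}

\bibitem{BGJS} D.~Brada\v{c}, L.~Gishboliner, O.~Janzer and B.~Sudakov. Asymptotics of the hypergraph bipartite Tur\'an problem. \emph{Combinatorica} 43 (2023). arXiv:2203.05497.

\bibitem{CF} D.~Conlon and J.~Fox. Graph removal lemmas. In \emph{Surveys in Combinatorics 2013}, 1--49.

\bibitem{Er} P.~Erd\H{o}s. Problems and results in combinatorial analysis. \emph{Congr. Numer.} 19 (1977), 3--12.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3 (1983), 181--192.

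\bibitem{EJM} B.~Ergemlidze, T.~Jiang and A.~Methuku. New bounds for a hypergraph bipartite Tur\'an problem. \emph{J. Combin. Theory Ser. A} 176 (2020), 105299.

\bibitem{Fu} Z.~F\"uredi. Hypergraphs in which all disjoint pairs have distinct unions. \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{FJ} Z.~F\"uredi and T.~Jiang. Hypergraph Tur\'an numbers of linear cycles. \emph{J. Combin. Theory Ser. A} 123 (2014), 252--270.

\bibitem{FJKMV} Z.~F\"uredi, T.~Jiang, A.~Kostochka, D.~Mubayi and J.~Verstra\"ete. Extremal problems for hypergraph blowups of trees. \emph{SIAM J. Discrete Math.} 37 (2023).

\bibitem{GKLPS} S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko and S.~Sun. On the $(k+2,k)$-problem of Brown, Erd\H{o}s, and S\'os for $k=5,6,7$. \emph{Canad. J. Math.} (2025), 1--43.

\bibitem{GS} R.~L.~Graham and N.~J.~A.~Sloane. Lower bounds for constant weight codes. \emph{IEEE Trans. Inform. Theory} 26 (1980), 37--43.

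\bibitem{HMY} H.~Huang, J.~Ma and T.~Yang. Extremal hypergraphs without generalized $4$-cycles. arXiv:2609.37744 (2026).

\bibitem{KMV} A.~Kostochka, D.~Mubayi and J.~Verstra\"ete. Tur\'an problems and shadows I: paths and cycles. \emph{J. Combin. Theory Ser. A} 129 (2015), 57--79.

\bibitem{MV} D.~Mubayi and J.~Verstra\"ete. A hypergraph extension of the bipartite Tur\'an problem. \emph{J. Combin. Theory Ser. A} 106 (2004), 237--253.

\bibitem{PV} O.~Pikhurko and J.~Verstra\"ete. The maximum size of hypergraphs without generalized $4$-cycles. \emph{J. Combin. Theory Ser. A} 116 (2009), 637--649.

\bibitem{Ro} V.~R\"odl. On a packing and covering problem. \emph{European J. Combin.} 6 (1985), 69--78.

\bibitem{WZ} Y.~Wang and J.~Zeng. On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for even integers $k$. arXiv:2603.19345 (2026).

\bibitem{Zh} L.~Zhang. Extremal $3$-uniform hypergraphs without generalized $4$-cycles. arXiv:2610.34038 (2026).

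\end{thebibliography}
\end{document}
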